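# What a Robustness Test for Covariate Adjustment Can Detect: A Complete Characterisation

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose we check a causal graph by testing whether several of its adjustment sets lead to the same regression coefficient. Su and Henckel (2022) gave a sufficient condition for this check to expose an invalid set, and a $\chi^2$-test that presupposes a consistent rank estimator. We replace their condition by a necessary and sufficient one: for almost all linear structural equation models, the coefficients agree exactly when the sets leave the same walks between treatment and outcome active. The criterion makes no assumption on the true acyclic graph or on the sets, and it can be checked in linear time. It also characterises nonparametric confounding equivalence for arbitrary sets, including sets with mediators. We then prove that the test is asymptotically valid and consistent without the assumption on the rank estimator. Finally, we determine which adjustment sets must be compared. Two suffice if the covariates precede the treatment, whereas none can be omitted if the true graph is unrestricted.

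## 1 Introduction

Suppose we plan to estimate the total effect of a treatment $X$ on an outcome $Y$ by covariate adjustment, using a causal graph that may contain mistakes. The graph usually offers many valid adjustment sets (Shpitser et al., 2010; Perković et al., 2018). If it is correct, they all identify the same number, so disagreement between them is evidence against the graph. This is the graphical version of the coefficient stability checks used in econometrics (Lu and White, 2014; Chen and Pearl, 2015).

Su and Henckel (2022) turned this idea into a formal test. Their Theorem 1 states that the population coefficients almost surely disagree under three conditions on the true graph:

1. $Y$ is a descendant of $X$.
2. Some invalid set in the collection contains no forbidden node.
3. The sets jointly cover all non-forbidden nodes.

The third condition excludes unmeasured confounders, and the theorem is silent when any condition fails. Their Theorem 6 derives a $\chi^2$ limit given a consistent estimator of a rank, and they leave open whether the estimator they propose is consistent. They also ask how small the collection of sets can be without a loss of power.

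The closest work on when two sets agree is by Pearl and Paz (2010, 2014). They show that two sets *without descendants of $X$* have the same nonparametric adjustment functional if and only if both satisfy the back-door criterion or both have the same Markov boundary for $X$. The journal version accommodates treatment-dependent covariates by broadening the back-door criterion. A condition of this form is not necessary once mediators are allowed (Example 4), and mistaking a mediator for a confounder is among the errors a robustness test is meant to find. For a single set that may contain mediators, Shimokawa (2025) characterises when the regression coefficient equals a controlled total effect. To our knowledge, no complete criterion for comparing two arbitrary sets is available.

In this paper, we give such a criterion (Theorem 1). The proof rests on an expansion of a partial regression coefficient over walks, in which no terms cancel. It is related to Wright's (1934) path rule, to walk-sums in undirected Gaussian models (Malioutov et al., 2006) and to Peña's (2020) factorisation of partial covariances in singly connected graphs. The walks are those of the Bayes-ball form of d-separation (Shachter, 1998; Zhao, 2024).

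We next show that the criterion governs the test itself (Theorem 5). The rank estimator of Su and Henckel is consistent, and the degeneracy of the covariance matrix does not hide disagreement between the coefficients. Lastly, we characterise the collections that protect against bias as well as the collection of all valid sets does, under three levels of background knowledge (Theorem 7). Proofs are collected in the supplementary materials below.

## 2 Preliminaries

Throughout, $\mathcal G_0=(\mathbf V,\mathbf E)$ is the true directed acyclic graph (DAG), and $X,Y\in\mathbf V$ are distinct. Nodes may be unobserved. A *covariate set* is any subset of $\mathbf V\setminus\{X,Y\}$.

*Linear structural equation models.* Each node satisfies $V=\sum_{P\in\mathrm{pa}(V)}\alpha_{vp}P+\epsilon_v$, with independent centred errors of variance $\omega_v>0$. The parameter $(\alpha,\omega)$ ranges over $\Theta=\mathbb R^{\mathbf E}\times(0,\infty)^{\mathbf V}$. "Almost all" refers to Lebesgue measure on $\Theta$.

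*Regression coefficients.* We write $\beta_{yx.\mathbf z}$ for the population coefficient of $X$ in the least squares regression of $Y$ on $\mathbf Z'=(X,\mathbf Z)$. The residual of this regression is $\delta_{y\mathbf z'}$, and that of $X$ on $\mathbf Z$ is $\delta_{x\mathbf z}$. Thus $\beta_{yx.\mathbf z}=\mathrm E(\delta_{x\mathbf z}Y)/\mathrm E(\delta_{x\mathbf z}^2)$, a rational function on $\Theta$ without poles.

*Total effects and valid sets.* Let $\mathcal D$ be the set of directed paths from $X$ to $Y$. The total effect $\tau_{yx}$ is the sum over $\mathcal D$ of the products of the edge coefficients. A set $\mathbf Z$ is *valid* if $\beta_{yx.\mathbf z}=\tau_{yx}$ on all of $\Theta$.

*Causal and forbidden nodes.* The *causal nodes* are the nodes other than $X$ on paths in $\mathcal D$. The *forbidden nodes* are $X$ and the descendants of the causal nodes, where every node counts as its own descendant.

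*Confounding equivalence.* Following Pearl and Paz, we call $\mathbf Z$ and $\mathbf T$ *c-equivalent* if
$$\int f(y\mid x,\mathbf z)f(\mathbf z)\,d\mathbf z=\int f(y\mid x,\mathbf t)f(\mathbf t)\,d\mathbf t$$
almost everywhere, for every positive density $f$, with respect to a $\sigma$-finite product measure, that factorises according to $\mathcal G_0$.

*Elementary moves.* An elementary move passes between covariate sets $\mathbf T$ and $\mathbf T\cup\{V\}$, in either direction, where $V\notin\mathbf T$ and at least one of the d-separations $V\perp X\mid\mathbf T$ and $V\perp Y\mid\mathbf T\cup\{X\}$ holds in $\mathcal G_0$.

*Active walks.* A *walk* is a sequence $(W_0,\dots,W_m)$ of successively adjacent nodes. Nodes and edges may repeat, and this includes the endpoints. An inner position $t$ is a *collider* if $W_{t-1}\to W_t\leftarrow W_{t+1}$ and a *fork* if $W_{t-1}\leftarrow W_t\to W_{t+1}$. A walk from $X$ to $Y$ is *$\mathbf Z$-active* if, for every inner position $t$,
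$$t\text{ is a collider}\iff W_t\in\mathbf Z\cup\{X\}.$$
We denote the set of $\mathbf Z$-active walks by $\mathcal W(\mathbf Z)$. The treatment appears on the right-hand side because it is one of the regressors.

## 3 The Power of the Robustness Test

### 3.1 When the Null Hypothesis Holds

Let $\mathcal Z=\{\mathbf Z_1,\dots,\mathbf Z_k\}$ be a collection of covariate sets, with union $\mathbf U$ and intersection $\mathbf K$. In applications, the sets are valid in some candidate graph $\mathcal G$. We would like to test
$$H_0^*:\ \beta_{yx.\mathbf z_1}=\dots=\beta_{yx.\mathbf z_k}=\tau_{yx},$$
but the data only allow us to test
$$H_0:\ \beta_{yx.\mathbf z_1}=\dots=\beta_{yx.\mathbf z_k}.$$
Our main result determines when each hypothesis holds.

**Theorem 1.** *For any DAG $\mathcal G_0$ and any collection $\mathcal Z$ of covariate sets, the following are equivalent.*

- *(a) $H_0$ holds on a subset of $\Theta$ of positive measure.*
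- *(b) $H_0$ holds on all of $\Theta$.*
- *(c) $\mathcal W(\mathbf Z_1)=\dots=\mathcal W(\mathbf Z_k)$.*
- *(d) For every $i$, no node of $\mathbf U\setminus\mathbf K$ lies on a $\mathbf Z_i$-active walk.*
- *(e) Any $\mathbf Z_i$ can be turned into any $\mathbf Z_j$ by $|\mathbf Z_i\triangle\mathbf Z_j|$ elementary moves.*
- *(f) The sets in $\mathcal Z$ are pairwise c-equivalent.*

*Condition (d) can be checked in time $O(k(|\mathbf V|+|\mathbf E|))$. Moreover, $\mathbf Z$ is valid if $\mathcal W(\mathbf Z)=\mathcal D$, and otherwise $\beta_{yx.\mathbf z}\ne\tau_{yx}$ for almost all parameters.*

That elementary moves preserve the adjustment functional is due to Pearl and Paz, who also constructed chains of such moves for sets without descendants of $X$. Theorem 1 shows that the moves account for every equivalence between arbitrary sets.

The main tool is the following tracing rule. For a walk $w$ from $X$ to $Y$, let $c(w)$ be its number of colliders. Let $\mu(w)$ be the Laurent monomial obtained by multiplying:

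- the coefficients of the edges of $w$, with multiplicity;
- a factor $\omega_v$ for each fork at a node $V$, and $\omega_v^{-1}$ for each collider at $V$;
- a factor $\omega_x^{-1}$ if the first edge points into $X$, and $\omega_y$ if the last edge points out of $Y$.

**Lemma 2.** *For fixed $\omega$, the Taylor series of $\beta_{yx.\mathbf z}$ at $\alpha=0$ is*
$$\sum_{w\in\mathcal W(\mathbf Z)}(-1)^{c(w)}\mu(w).\tag{1}$$
*If two walks are each active for some covariate set and have the same monomial $\mu$, then they have the same number of colliders and are active for exactly the same covariate sets.*

Theorem 1 of Su and Henckel follows from the last sentence of the next corollary, which also identifies the common coefficient under a weaker assumption.

**Corollary 3.** *Suppose that $Y$ is a descendant of $X$, that $\mathbf U$ contains all non-forbidden nodes of $\mathcal G_0$ and that $\mathbf K$ contains no forbidden node. If $H_0$ holds on a set of positive measure, then the common coefficient equals $\sum\mu(w)$, summed over the paths $w\in\mathcal D$ that avoid $\mathbf U$. If in addition some $\mathbf Z_i$ contains no causal node, then every set in $\mathcal Z$ is valid.*

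**Example 4.** Let $\mathcal G_0$ consist of $V\to X\to M_1\to M_2\to Y$ and $X\leftarrow L\to Y$, with $L$ unobserved. Since no set can contain $L$, the theorem of Su and Henckel does not apply.

The sets $\{M_1\}$ and $\{M_2\}$ have the same active walks. These consist of any number of excursions $X\leftarrow V\to X$ or $X\leftarrow L\to X$, followed by $X\leftarrow L\to Y$. The two sets are therefore c-equivalent, although both are invalid and their Markov boundaries differ. The boundaries still differ after discarding nodes that are d-separated from $Y$ given $X$, the reduction suggested in footnote 2 of Pearl and Paz (2010).

In contrast, $\{M_1\}$ and $\{M_1,V\}$ leave the same *paths* open, but $X\leftarrow V\to X\leftarrow L\to Y$ is active only for the first. Their coefficients differ for almost all parameters.

### 3.2 The Test Statistic and its Degrees of Freedom

We recall the test of Su and Henckel, based on $n$ independent observations. Let $\boldsymbol\beta$ stack the $k$ coefficients, let $\hat{\boldsymbol\beta}$ be its least squares estimator, and put
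$$\phi_i=\delta_{x\mathbf z_i}\delta_{y\mathbf z_i'}/\mathrm E(\delta_{x\mathbf z_i}^2).$$
Their Lemma 3 states that $\sqrt n(\hat{\boldsymbol\beta}-\boldsymbol\beta)$ converges in distribution to $\mathrm N(0,\mathrm E\phi\phi^\top)$ if fourth moments are finite.

Fix a $(k-1)\times k$ matrix $\Gamma$ of full rank with $\Gamma\mathbf 1=0$. Let $\Delta=\Gamma\,\mathrm E(\phi\phi^\top)\Gamma^\top$ and let $r_0$ be its rank. The estimator $\hat\Delta$ replaces residuals and expectations by their sample versions. Let $\tilde\Delta_r$ be the spectral truncation of $\hat\Delta$ to its $r$ largest eigenvalues, and $\tilde\Delta_r^\dagger$ its Moore–Penrose inverse. The rank estimate $\hat r$ minimises
$$C(r)=n\|\mathrm{vech}(\hat\Delta-\tilde\Delta_r)\|_2^2+\log(n)\,r\{k-1-(r-1)/2\}.\tag{2}$$
The test at level $\gamma\in(0,1)$ rejects if
$$T^2=n(\Gamma\hat{\boldsymbol\beta})^\top\tilde\Delta_{\hat r}^\dagger(\Gamma\hat{\boldsymbol\beta})$$
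exceeds the $(1-\gamma)$-quantile of $\chi^2_{\hat r}$.

Su and Henckel assume $r_0\ge1$ and minimise over $1\le r\le k-1$. We also allow $r=0$, in which case the test does not reject. If $r_0\geq1$, the two versions agree with probability tending to one by part (a) below.

**Theorem 5.** *Let $k\ge2$ and suppose that the errors have finite fourth moments.*

- *(a) $\mathrm P(\hat r=r_0)\to1$.*
- *(b) Under $H_0$, $T^2$ converges in distribution to $\chi^2_{r_0}$. The rejection probability tends to $\gamma$ if $r_0\ge1$ and to zero if $r_0=0$.*
- *(c) If $H_0$ fails, the rejection probability tends to one, except possibly when $\mathcal G_0$ has the edge $Y\to X$ and $\alpha_{xy}^2\omega_y=\omega_x$.*

*Hence, for almost all parameters and whatever the shape of the error distributions, the rejection probability tends to one if and only if condition (d) of Theorem 1 fails.*

Part (a) is in the spirit of the eigenvalue thresholding of Lütkepohl and Burda (1997), and part (b) then follows as in Andrews (1987) and Su and Henckel. Part (c) needs a separate argument, because a generalised inverse ignores departures from $H_0$ that lie in the kernel of $\Delta$. We show that $\Gamma\boldsymbol\beta$ has no component in that kernel.

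### 3.3 Selecting $\mathcal Z$

The harmful case for a user of the test is that the estimates agree and are all biased.

**Definition 6.** A collection $\mathcal Z$ is *blind* at $\mathcal G_0$ if all its members have the same set of active walks and this set is not $\mathcal D$. A non-empty subcollection $\mathcal Z$ of a collection $\mathcal A$ is *adequate* for a class of true graphs if, within the class, $\mathcal Z$ is blind only where $\mathcal A$ is blind.

By Theorem 1, a blind collection satisfies $H_0$ and violates $H_0^*$ for almost all parameters. For any other collection, $H_0$ and $H_0^*$ are equivalent for almost all parameters.

Typically $\mathcal A$ consists of the valid sets of a candidate graph, but the next result holds for any collection of sets of observed covariates. The true graph contains the observed variables and possibly further unobserved ones.

**Theorem 7.** *Let $\emptyset\ne\mathcal Z\subseteq\mathcal A$.*

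- *(a) Consider the DAGs in which no node of $\bigcup\mathcal A$ is a descendant of $X$. At such a DAG, $\mathcal Z$ is blind if and only if $\mathbf K$ is invalid and $X\perp\mathbf U\setminus\mathbf K\mid\mathbf K$. It is adequate for this class if and only if $\mathbf U=\bigcup\mathcal A$ and $\mathbf K=\bigcap\mathcal A$.*
- *(b) Consider the DAGs in which $Y$ is a descendant of $X$, $\bigcup\mathcal A$ contains all non-forbidden nodes and some member of $\mathcal A$ contains no forbidden node. Then $\mathcal Z$ is adequate if and only if $\mathbf U=\bigcup\mathcal A$ and $\mathcal Z$ contains every inclusion-minimal member of $\mathcal A$.*
- *(c) For the class of all DAGs, $\mathcal Z$ is adequate if and only if $\mathcal Z=\mathcal A$.*

The description of blindness in (a) is a version for collections of the theorem of Pearl and Paz. It shows that blindness in this class is ruled out as soon as the regression of $X$ on $\mathbf U$ has a non-zero coefficient outside $\mathbf K$. This can be checked from data, much as in Entner et al. (2013). The class in (b) corresponds to the setting of Theorem 1 of Su and Henckel.

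For the next statement, let $\mathcal G$ be a candidate DAG in which $Y$ is a descendant of $X$. In $\mathcal G$, let $\mathbf P$ be the parents of $X$, and let $\mathbf O$ be the non-forbidden parents of the causal nodes, which is the optimal set of Henckel et al. (2022).

**Corollary 8.** *Let $\mathbf N\supseteq\mathbf P\cup\mathbf O$ be a set of observed nodes that are non-forbidden in $\mathcal G$, and let $\mathcal A$ consist of all subsets of $\mathbf N$ that are valid in $\mathcal G$. Then*
$$\mathcal Z=\{\mathbf P,\ \mathbf N\setminus(\mathbf P\setminus\mathbf O)\}$$
*is a subcollection of $\mathcal A$. It is adequate for all true graphs, with or without unobserved confounders, in which no node of $\mathbf N$ is a descendant of $X$.*

The resulting test has at most one degree of freedom. Theorem 7(a) also covers candidate graphs in which $\mathbf P$ or $\mathbf O$ is not observed. Take one valid subset of the observed pre-treatment covariates $\mathbf N$. For each $V\in\mathbf N$, add one that differs from it at $V$, if there is such a set. This gives an adequate collection of at most $|\mathbf N|+1$ sets, which the algorithms of van der Zander et al. (2019) find in polynomial time.

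**Example 9.** Let $\mathcal G$ consist of $X\to Y$ and $m$ paths $X\leftarrow A_i\to B_i\to Y$. It has $3^m$ valid sets. The smallest adequate collections for the three classes of Theorem 7 have $2$, $2^m$ and $3^m$ members. The first is $\{\{A_1,\dots,A_m\},\{B_1,\dots,B_m\}\}$.

The strategy Min+ of Su and Henckel prunes the minimal sets until each has a node of its own, and so keeps at most $2m$ of them. For $m\ge3$ it is not adequate for class (b).

Adequacy concerns the validity of the sets that were tested. An adequate collection may consist of valid sets while some other member of $\mathcal A$ is invalid, so the reported estimate should come from a set in $\mathcal Z$.

The running time in Theorem 1 is linear in the number of sets, which can be exponential if we use all valid sets. Unless $\mathrm P=\mathrm{NP}$, there is no efficient shortcut.

**Proposition 10.** *Given two DAGs $\mathcal G$ and $\mathcal G_0$ on the same nodes, it is NP-complete to decide whether the collection of all valid sets of $\mathcal G$ violates $H_0$ for almost all parameters of $\mathcal G_0$.*

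## 4 Conclusion and discussion

A comparison of adjustment sets detects a mistake precisely when the sets differ on some active walk. The test of Su and Henckel realises this power asymptotically, with no assumption on their rank estimator. The number of sets needed depends on what is known about the true graph, and knowing that the covariates precede the treatment reduces it to two.

Our results have three limitations. The statements on power exclude a null set of parameters, and near that set the coefficients can be almost equal. The limits in Theorem 5 are pointwise, and we have not studied finite samples, where adequate collections may differ considerably in power. Finally, the necessity part of Theorem 1(f) uses Gaussian models, so we have not shown that it holds for a prescribed state space such as binary variables.

# Supplementary Materials

## A Graphical preliminaries

We use three standard facts.

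**(F1)** Two nodes are d-connected given $\mathbf T$ if and only if they are joined by a walk whose inner positions are colliders exactly when their node is in $\mathbf T$ (Shachter, 1998; Zhao, 2024).

**(F2)** d-separation implies conditional independence for every density that factorises according to the DAG (Pearl, 2009). Two nodes are d-separated given $\mathbf T$ if and only if their partial covariance given $\mathbf T$ vanishes on all of $\Theta$ (Spirtes, 1995).

**(F3)** If $Y$ is a descendant of $X$, a set is valid if and only if it contains no forbidden node and blocks every path between $X$ and $Y$ that is not in $\mathcal D$ (Shpitser et al., 2010; Perković et al., 2018). In particular, the parents of $X$ form a valid set.

Two further facts follow from the definition of an active walk.

**(F4)** A $\mathbf Z$-active walk is $\mathbf T$-active if and only if it contains no node of $\mathbf Z\triangle\mathbf T$.

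**(F5)** Every node on a $\mathbf Z$-active walk is an ancestor of $\{X,Y\}\cup\mathbf Z$. To see this, follow the arrows along the walk until a collider or an endpoint is reached.

We write $\Lambda$ for the matrix with entries $\Lambda_{vp}=\alpha_{vp}$ for edges $P\to V$ and zeros elsewhere, and $\Omega=\mathrm{diag}(\omega)$. The covariance matrix of $\mathbf V$ is $\Sigma=(I-\Lambda)^{-1}\Omega(I-\Lambda)^{-\top}$.

## B Proofs

### B.1 Proof of Lemma 2

*The expansion.* Let $\mathbf S=\mathbf Z\cup\{X\}$ and $h=\Sigma_{\mathbf V\mathbf S}\Sigma_{\mathbf S\mathbf S}^{-1}e_x$, where $e_x$ is the unit vector for $X$. Then $h_y=\beta_{yx.\mathbf z}$, the restriction of $h$ to $\mathbf S$ is $e_x$, and $\Sigma^{-1}h$ vanishes outside $\mathbf S$. Put $g=\Omega^{-1}(I-\Lambda)h$, so that $(I-\Lambda)^\top g=\Sigma^{-1}h$. It follows that
$$
\begin{aligned}
V\notin\mathbf S:&\quad h_v=(\Lambda h)_v+\omega_v(\Lambda^\top g)_v, &\quad g_v&=(\Lambda^\top g)_v,\\
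V\in\mathbf S:&\quad h_v=1_{\{V=X\}}, &\quad g_v&=\omega_v^{-1}1_{\{V=X\}}-\omega_v^{-1}(\Lambda h)_v.
\end{aligned}\tag{3}
$$

Define a weighted directed *state graph* with states $V^\downarrow$ and $V^\uparrow$ for each node $V$. These record that a walk is about to leave $V$ towards a child or a parent, respectively. Each edge $P\to C$ of $\mathcal G_0$ contributes the following arcs:

- if $C\notin\mathbf S$, an arc from $P^\downarrow$ to $C^\downarrow$ of weight $\alpha_{cp}$;
- if $C\in\mathbf S$, an arc from $P^\downarrow$ to $C^\uparrow$ of weight $-\alpha_{cp}/\omega_c$;
- if $P\notin\mathbf S$, arcs from $C^\uparrow$ to $P^\uparrow$ and to $P^\downarrow$, of weights $\alpha_{cp}$ and $\alpha_{cp}\omega_p$.

Give $X^\downarrow$ the initial weight $1$, $X^\uparrow$ the initial weight $\omega_x^{-1}$, and all other states the initial weight $0$. Place $h_v$ at $V^\downarrow$ and $g_v$ at $V^\uparrow$. Then (3) reads $\xi=b+M\xi$, where $\xi=(h,g)$, the vector $b$ holds the initial weights, and $M$ is the transposed weighted adjacency matrix of the state graph.

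The matrix $M$ is linear in $\alpha$. For small $\alpha$ we therefore have $\xi=\sum_{m\ge0}M^mb$, and the $m$-th term is homogeneous of degree $m$ in $\alpha$.

Directed walks in the state graph from $X^\downarrow$ or $X^\uparrow$ to $Y^\downarrow$ are in bijection with $\mathbf Z$-active walks $w$. Under this bijection, the initial weight times the arc weights equals $(-1)^{c(w)}\mu(w)$. Reading off $h_y$ gives (1).

*No cancellation.* Let $w$ be active for some covariate set. The exponents of the edge coefficients in $\mu(w)$ determine the edges of $w$, and hence its nodes. We show that $\mu(w)$ also determines the number of colliders at each of these nodes.

- At a node $V\notin\{X,Y\}$, either all occurrences are colliders or none is. In the first case, the exponent of $\omega_v$ is minus the number of occurrences. In the second, it is non-negative.
- The node $Y$ is never a collider.
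- Every inner occurrence of $X$ is a collider. Hence $w$ uses an edge out of $X$ if and only if its first edge points out of $X$. The direction of the first edge is thus determined, and the exponent of $\omega_x$ then gives the number of colliders at $X$.

So $\mu(w)$ determines $c(w)$ and the division of the nodes of $w$ outside $\{X,Y\}$ into colliders and non-colliders. The walk is $\mathbf T$-active exactly when $\mathbf T$ contains all of the former and none of the latter. ∎

### B.2 Proof of Theorem 1

*(a) ⇔ (b).* A rational function that vanishes on a set of positive measure vanishes identically.

*(b) ⇔ (c).* Under (c), the series (1) coincide. For every $\omega$ the coefficients then agree for small $\alpha$, and hence for all $\alpha$ by rationality.

Conversely, assume (b) and let $w\in\mathcal W(\mathbf Z_i)$. By Lemma 2, all walks in $\mathcal W(\mathbf Z_i)$ with monomial $\mu(w)$ have the same sign. So $\mu(w)$ has a non-zero coefficient in the series for $\mathbf Z_i$. Each homogeneous part of the series is a finite sum, and distinct Laurent monomials are linearly independent on $\Theta$. Therefore $\mu(w)=\mu(w')$ for some $w'\in\mathcal W(\mathbf Z_j)$. Lemma 2 now gives $w\in\mathcal W(\mathbf Z_j)$.

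*(c) ⇔ (d).* This follows from (F4), since $\bigcup_j(\mathbf Z_i\triangle\mathbf Z_j)=\mathbf U\setminus\mathbf K$ for every $i$.

*(c) ⇒ (e).* Let $\mathcal W=\mathcal W(\mathbf Z_i)=\mathcal W(\mathbf Z_j)$. By (F4), no walk in $\mathcal W$ meets $\mathbf Z_i\triangle\mathbf Z_j$. Let $\mathbf Q$ be the set of ancestors of $\{X,Y\}\cup(\mathbf Z_i\cap\mathbf Z_j)$. We transform $\mathbf Z_i$ into $(\mathbf Z_i\cup\mathbf Z_j)\cap\mathbf Q$ one node at a time, so that the current set $\mathbf T$ always satisfies $\mathcal W(\mathbf T)=\mathcal W$. Only nodes of $\mathbf Z_i\triangle\mathbf Z_j$ are changed, so by (F4) no walk in $\mathcal W$ is lost. We must check that none is gained.

First delete the nodes of $\mathbf Z_i\setminus\mathbf Q$ in reverse topological order. When $V$ is deleted, it is not an ancestor of $\{X,Y\}\cup(\mathbf T\setminus\{V\})$. By (F5), every $(\mathbf T\setminus\{V\})$-active walk avoids $V$, and so it is $\mathbf T$-active.

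Next add the nodes of $(\mathbf Z_j\setminus\mathbf Z_i)\cap\mathbf Q$. Suppose that adding $V$ activates a new walk $w$. Then $w$ contains $V$, always as a collider. Since $V\in\mathbf Q$ and $\mathbf Z_i\cap\mathbf Z_j\subseteq\mathbf T$, there is a directed path from $V$ to $\{X,Y\}\cup\mathbf T$. Let $q$ be a shortest one.

- If $q$ ends at $Y$, follow $w$ until it first reaches $V$ and continue along $q$.
- Otherwise, replace each occurrence of $V$ in $w$ by $q$ followed by the reverse of $q$.

In both cases we obtain a $\mathbf T$-active walk through $V$. This is impossible, because walks in $\mathcal W$ avoid $\mathbf Z_i\triangle\mathbf Z_j$.

The same construction starting from $\mathbf Z_j$ reaches the same set. Joining the two chains changes each node of $\mathbf Z_i\triangle\mathbf Z_j$ exactly once.

It remains to show that each step is an elementary move. If $\mathcal W(\mathbf T)=\mathcal W(\mathbf T\cup\{V\})$, then (c) ⇒ (b) and the omitted variable formula (Cochran, 1938) give
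$$0=\beta_{yx.\mathbf t}-\beta_{yx.\mathbf tv}=\beta_{yv.x\mathbf t}\,\beta_{vx.\mathbf t}\quad\text{on }\Theta.$$
Both factors are rational, so one of them vanishes identically. By (F2), one of the two required d-separations holds.

*(e) ⇒ (f).* It suffices to show that an elementary move gives
$$\int f(y\mid x,\mathbf t,v)f(v\mid\mathbf t)\,dv=f(y\mid x,\mathbf t).$$
This holds if $f(v\mid\mathbf t)=f(v\mid x,\mathbf t)$, and also if $f(y\mid x,\mathbf t,v)=f(y\mid x,\mathbf t)$. By (F2), one of these is true.

*(f) ⇒ (b).* Given a parameter in $\Theta$, take Gaussian errors. The density $y\mapsto\int f(y\mid x,\mathbf z)f(\mathbf z)\,d\mathbf z$ then has mean $\beta_{yx.\mathbf z}x$.

*Running time.* A node lies on a $\mathbf Z_i$-active walk if and only if one of its two states is reachable from $\{X^\downarrow,X^\uparrow\}$ and can reach $Y^\downarrow$. This takes two searches of the state graph, which has $2|\mathbf V|$ states and at most $3|\mathbf E|$ arcs.

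*Validity.* We have $\tau_{yx}=\sum_{d\in\mathcal D}\mu(d)$, so $\mathcal W(\mathbf Z)=\mathcal D$ implies validity by (1). Conversely, suppose that $\beta_{yx.\mathbf z}=\tau_{yx}$ on a set of positive measure, and hence on $\Theta$. As no terms cancel, $\mathcal W(\mathbf Z)$ and $\mathcal D$ have the same monomials. A walk from $X$ with the monomial of a path $d\in\mathcal D$ uses each edge of $d$ once and no other edge, so it equals $d$. Hence $\mathcal W(\mathbf Z)=\mathcal D$. ∎

### B.3 Proof of Corollary 3

Let $\mathbf F$ be the set of forbidden nodes other than $X$. It contains $Y$, is closed under taking children and is disjoint from $\mathbf K\cup\{X\}$.

By Theorem 1, all sets in $\mathcal Z$ have the same active walks. On such a walk, the colliders lie in $\mathbf K\cup\{X\}$. The inner non-colliders lie outside $\mathbf U\cup\{X\}$, and therefore in $\mathbf F$.

Suppose that the walk has a backward edge, and let $W_t\leftarrow W_{t+1}$ be the first. Then $W_t$ is the starting node or a collider, so $W_t\notin\mathbf F$. However, $W_{t+1}$ is a non-collider or the final node, so $W_{t+1}\in\mathbf F$. Its child $W_t$ is then in $\mathbf F$, a contradiction.

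The common active walks are therefore the paths in $\mathcal D$ that avoid $\mathbf U$, and (1) gives the stated value. If $\mathbf Z_i$ contains no causal node, every path in $\mathcal D$ is $\mathbf Z_i$-active, and the common set of active walks is $\mathcal D$. ∎

### B.4 Proof of Theorem 5

*(a)* Let $q$ be the vector of pairwise products of the observed variables, including squares. Then $\phi=Jq$, where $J$ is a smooth function of their second moment matrix. Let $\hat J$ be the same function of the sample second moments, and let $\hat Q=n^{-1}\sum_s q_sq_s^\top$. Then
$$\hat\Delta=\Gamma\hat J\hat Q\hat J^\top\Gamma^\top.$$
Finite fourth moments give $\hat J-J=O_p(n^{-1/2})$ and $\hat Q\to\mathrm E(qq^\top)$ in probability. Hence $\hat\Delta\to\Delta$ in probability, and the ordered eigenvalues $\hat\lambda_1\ge\hat\lambda_2\ge\dots$ converge to those of $\Delta$.

If $r_0<k-1$, let the columns of $R$ be an orthonormal basis of $\ker\Delta$. Then $R^\top\Gamma Jq_s=0$ almost surely, so
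$$R^\top\hat\Delta R=R^\top\Gamma(\hat J-J)\hat Q(\hat J-J)^\top\Gamma^\top R=O_p(n^{-1}).$$
By the Courant–Fischer theorem, $\hat\lambda_j=O_p(n^{-1})$ for all $j>r_0$.

The first term of (2) lies between $\frac n2\sum_{j>r}\hat\lambda_j^2$ and $n\sum_{j>r}\hat\lambda_j^2$. The second term increases by $(k-1-r)\log n\ge\log n$ when $r$ is replaced by $r+1\le k-1$. Therefore
$$
\begin{aligned}
r<r_0:&\quad C(r)-C(r_0)\ge\tfrac n2\hat\lambda_{r_0}^2-O_p(\log n),\\
r>r_0:&\quad C(r)-C(r_0)\ge\log n-O_p(n^{-1}).
\end{aligned}
$$
Both bounds tend to infinity in probability, which proves (a).

*(b)* The non-zero eigenvalues of $\Delta$ are separated from zero, so (a) gives $\tilde\Delta_{\hat r}^\dagger\to\Delta^\dagger$ in probability. Under $H_0$, the vector $\sqrt n\,\Gamma\hat{\boldsymbol\beta}$ converges in distribution to $\mathrm N(0,\Delta)$. Slutsky's theorem gives the $\chi^2_{r_0}$ limit. If $r_0=0$, then $\hat r=0$ with probability tending to one.

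*(c)* Set $\alpha_{xy}=0$ if there is no edge $Y\to X$, and assume that $\alpha_{xy}^2\omega_y\ne\omega_x$. We claim that for every $c\in\mathbb R^k$,
$$c^\top\phi=0\text{ almost surely}\quad\Longrightarrow\quad c^\top\boldsymbol\beta=0.\tag{4}$$

Write $\delta_{x\mathbf z_i}=u_i^\top\mathbf V$, $\delta_{y\mathbf z_i'}=v_i^\top\mathbf V$ and $\sigma_i^2=\mathrm E(\delta_{x\mathbf z_i}^2)$. Put
$$H_i=(u_iv_i^\top+v_iu_i^\top)/\sigma_i^2,\qquad H=\sum_ic_iH_i,$$
so that $\mathbf V^\top H\mathbf V=2c^\top\phi$. For each node $A$,
$$(H_i\Sigma)_{aa}=\{u_{ia}\mathrm E(\delta_{y\mathbf z_i'}A)+v_{ia}\mathrm E(\delta_{x\mathbf z_i}A)\}/\sigma_i^2.$$
There are four cases.

- If $A\in\mathbf Z_i$, both expectations vanish.
- If $A\notin\mathbf Z_i\cup\{X,Y\}$, then $u_{ia}=v_{ia}=0$.
- If $A=X$, the first expectation is zero, the second is $\sigma_i^2$ and $v_{ix}=-\beta_{yx.\mathbf z_i}$.
- If $A=Y$, then $u_{iy}=0$, $v_{iy}=1$ and the second expectation is $\sigma_i^2\beta_{yx.\mathbf z_i}$.

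With $\kappa=c^\top\boldsymbol\beta$, the diagonal of $H\Sigma$ is thus $\kappa$ at $Y$, $-\kappa$ at $X$ and zero elsewhere. Also $H_{yy}=0$, since $u_{iy}=0$ for all $i$.

Now suppose that $c^\top\phi=0$ almost surely, and write $H=(I-\Lambda)^\top B(I-\Lambda)$ with $B$ symmetric. Then $\epsilon^\top B\epsilon=0$ almost surely. For distinct nodes $A$ and $D$, multiplying by $\epsilon_a\epsilon_d$ and taking expectations gives $2B_{ad}\omega_a\omega_d=0$. So $B$ is diagonal.

In a topological order, $H\Sigma=(I-\Lambda)^\top B\Omega(I-\Lambda)^{-\top}$ is a product of upper triangular matrices, and its diagonal entries are $B_{aa}\omega_a$. Hence $B_{yy}=\kappa/\omega_y$ and $B_{xx}=-\kappa/\omega_x$, and all other entries of $B$ vanish. It follows that
$$0=H_{yy}=B_{yy}+\alpha_{xy}^2B_{xx}=\kappa\left(\frac1{\omega_y}-\frac{\alpha_{xy}^2}{\omega_x}\right).$$
So $\kappa=0$, which proves (4).

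Applying (4) with $c=\Gamma^\top a$ for $a\in\ker\Delta$ shows that $\Gamma\boldsymbol\beta$ lies in the range of $\Delta$. If $H_0$ fails, then $\Gamma\boldsymbol\beta\neq0$, so $r_0\ge1$ and
$$T^2/n\to(\Gamma\boldsymbol\beta)^\top\Delta^\dagger(\Gamma\boldsymbol\beta)>0$$
in probability. This proves (c). The excluded parameters form a null set, so the final claim follows from Theorem 1. ∎

### B.5 Proof of Theorem 7

In the graphs constructed below, covariates that are not mentioned are isolated, and $L,L_1,L_2,\dots$ are unobserved.

*(a)* Suppose that $X\perp\mathbf U\setminus\mathbf K\mid\mathbf K$. By (F2), $\delta_{x\mathbf z_i}=\delta_{x\mathbf k}$ for all $i$, so $\beta_{yx.\mathbf z_i}=\beta_{yx.\mathbf k}$ on $\Theta$. In this case, Theorem 1 shows that $\mathcal Z$ is blind if and only if $\mathbf K$ is invalid. It therefore suffices to show that blindness implies the d-separation.

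Let $\mathcal Z$ be blind, with common active walks $\mathcal W\ne\mathcal D$. As $\mathbf U$ contains no descendant of $X$, we have $\mathcal D\subseteq\mathcal W$. For the same reason, an active walk whose first edge points out of $X$ never reaches a collider, and so lies in $\mathcal D$. Hence some $w\in\mathcal W$ starts with an edge into $X$.

Suppose that the d-separation fails. By (F1), there is a walk $q$ from $X$ to some $V\in\mathbf U\setminus\mathbf K$ whose inner positions are colliders exactly when their node is in $\mathbf K$. Choose $V$ and $q$ so that $q$ is as short as possible. Then no inner node of $q$ lies in $\{X\}\cup(\mathbf U\setminus\mathbf K)$. Its first edge points into $X$, since otherwise its first collider or its endpoint would be a descendant of $X$ in $\mathbf U$.

If the last edge of $q$ points into $V$, choose $\mathbf Z_i\ni V$. Otherwise, choose $\mathbf Z_i\not\ni V$. Then $q$, followed by its reverse, followed by $w$, is a $\mathbf Z_i$-active walk through $V$. This contradicts Theorem 1(d).

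Within the class, blindness thus depends only on $\mathbf U$ and $\mathbf K$, so the stated condition is sufficient for adequacy. If the condition fails, there is a node $V$ that belongs to some but not all members of $\mathcal A$, and to all or none of the members of $\mathcal Z$. Take the graph with edges $V\to X\to Y$ and $X\leftarrow L\to Y$. No observed set is valid, and $\mathcal Z$ satisfies Theorem 1(d), so $\mathcal Z$ is blind. The walk $X\leftarrow V\to X\leftarrow L\to Y$ is active exactly for the observed sets without $V$, so $\mathcal A$ is not blind.

*(b)* By Corollary 3, $\mathcal A$ is never blind in this class. If some member of $\mathcal A$ has no forbidden node, then the same is true of an inclusion-minimal member. So a collection $\mathcal Z$ that meets the stated condition is never blind either.

For necessity, we construct graphs in the class at which $\mathcal Z$ is blind. In both constructions, the covariates outside $\bigcup\mathcal A$ are children of $Y$, and no unobserved node is needed.

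If there is a node $V\in\bigcup\mathcal A\setminus\mathbf U$, take $X\to Y$ and $X\leftarrow V\to Y$. The nodes of $\mathbf U$ are isolated and $X\leftarrow V\to Y$ is active, so $\mathcal Z$ is blind.

If an inclusion-minimal $\mathbf T\in\mathcal A$ is missing from $\mathcal Z$, then every member of $\mathcal Z$ meets $\bigcup\mathcal A\setminus\mathbf T=\{S_1,\dots,S_a\}$. Take $X\to Y$ and $X\to S_1\to\dots\to S_a\to Y$. The non-forbidden nodes are exactly those of $\mathbf T$, so this graph is in the class. For each member of $\mathcal Z$, the only active walk is the edge $X\to Y$. Since $\mathcal D$ contains two paths, $\mathcal Z$ is blind.

*(c)* Suppose that $\mathbf T=\{T_1,\dots,T_b\}\in\mathcal A\setminus\mathcal Z$, and write $\bigcup\mathcal A\setminus\mathbf T=\{S_1,\dots,S_a\}$. Then $a+b\ge1$, since $\mathcal A$ has at least two members. Take the graph consisting of $X\to Y$, $X\leftarrow L\to Y$ and the path
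$$\pi:\quad X\to S_1\to\dots\to S_a\to T_1\leftarrow L_1\to T_2\leftarrow\dots\to T_b\leftarrow L_b\to Y.$$
If $a=0$ the path starts with $X\to T_1$, and if $b=0$ it ends with $S_a\to Y$. Among the members of $\mathcal A$, only $\mathbf T$ makes $\pi$ active.

An active walk can use an edge out of $X$ only as its first edge. It visits the childless node $Y$ only at its end. So if it meets an inner node of $\pi$, it stays on $\pi$ throughout and crosses every inner node from one neighbour to the other. This forces $\pi$ itself to be active.

The members of $\mathcal A\setminus\{\mathbf T\}$ therefore have the same active walks, all of which stay within $\{X,L,Y\}$. These include $X\leftarrow L\to Y$ and exclude $\pi$. Hence $\mathcal Z$ is blind and $\mathcal A$ is not. The converse is trivial. ∎

### B.6 Proof of Corollary 8

All graphical notions in this proof refer to $\mathcal G$. The set $\mathbf P$ is valid by (F3).

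Every parent of a causal node is a causal node, $X$ or a member of $\mathbf O$. Repeatedly substituting the structural equations of the causal nodes therefore gives
$$Y=\tau_{yx}X+\theta^\top\mathbf O+\eta,$$
where $\theta$ is a vector of constants and $\eta$ is a linear combination of the errors of the causal nodes. The term $\eta$ is independent of $X$ and the non-forbidden nodes. So every set of non-forbidden nodes that contains $\mathbf O$ is valid, and this includes $\mathbf N\setminus(\mathbf P\setminus\mathbf O)$.

The two sets have union $\mathbf N$ and intersection $\mathbf P\cap\mathbf O$. Each $V\in\mathbf P\cap\mathbf O$ lies on a path $X\leftarrow V\to\dots\to Y$ whose other inner nodes are causal. By (F3), every valid set contains $V$. Thus $\bigcup\mathcal A=\mathbf N$ and $\bigcap\mathcal A=\mathbf P\cap\mathbf O$, and Theorem 7(a) applies. ∎

### B.7 Proof of Proposition 10

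By Theorem 1, a certificate consists of two sets that are valid in $\mathcal G$ and have different active walks in $\mathcal G_0$. Both properties can be checked in polynomial time, so the problem is in NP.

For hardness, take a 3-SAT formula with $m\geq1$ clauses and introduce one covariate for each occurrence of a literal. The graph $\mathcal G$ has the following edges:

- $X\to Y$;
- $A\to X$ for each positive occurrence $A$;
- $B\to Y$ for each negative occurrence $B$;
- $A\to B$ whenever $A$ and $B$ are positive and negative occurrences of the same variable.

Every path from $X$ to $Y$ other than $X\to Y$ ends with a segment $A\to B\to Y$, on which $A$ and $B$ are non-colliders. Every edge $A\to B$ lies on the path $X\leftarrow A\to B\to Y$. By (F3), a set is valid in $\mathcal G$ if and only if its complement contains no two contradictory occurrences.

Let $\mathbf C_j$ be the set of occurrences in the $j$-th clause. The graph $\mathcal G_0$ has the layers $\{X\},\mathbf C_1,\dots,\mathbf C_m,\{Y\}$, all edges from each layer to the next, and the edge $X\to Y$.

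In $\mathcal G_0$, an active walk has neither $X$ nor $Y$ as an inner node. So any active walk other than $X\to Y$ passes through a node of each $\mathbf C_j$ as a non-collider. If $\mathbf Z$ contains some $\mathbf C_j$, its only active walk is therefore $X\to Y$. If $\mathbf Z$ misses a node in every $\mathbf C_j$, the directed path through these nodes is active as well.

The set of all covariates is valid in $\mathcal G$ and is of the first kind. By Theorem 1, $H_0$ fails for almost all parameters if and only if some valid set is of the second kind. This means that we can choose one occurrence in each clause with no two contradictory, which is the case exactly when the formula is satisfiable. ∎
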